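\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Ground States of Charged Buckminsterfullerene\\ at All Vibronic Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground states of the $t_{1u}^n\otimes H_g$ Jahn-Teller model of C$_{60}^{n-}$ are reduced exactly to one scalar problem in the plane: a Calogero oscillator with exchange, in a field set by the orbital occupations. This proves that at every nonzero coupling the ground state is a single $L=1$ spin doublet for odd $n$, including the bimodal case $n=3$, and a single $L=0$ singlet for even $n$. The corresponding Berry phase rule is proved for any orbital degeneracy, filling and spin, and allows rotationally invariant anharmonicity and nonlinear coupling. The pair binding energies are obtained one order beyond the semiclassical theory, with a controlled remainder. Their values at $n=1$ and $n=3$, which agree semiclassically, differ by an amount that changes sign with the coupling.
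\end{abstract}

The symmetry of a vibronic ground state is usually explained by a Berry phase. An electronic state which changes sign around a loop of equivalent distortions forces the nuclear wave function to do the same, and this restricts the pseudo-rotational quantum numbers \cite{lh,ham,ry}. The argument needs a large value of $S=|E^{JT}|/\hbar\omega$, the ratio of the Jahn-Teller (JT) energy to the vibrational quantum. At smaller $S$ the wave function spreads over all the adiabatic surfaces, and the adiabatic argument cannot exclude a crossing of the lowest level. Such a crossing does occur in the $H\otimes h$ system \cite{moate}.

Proofs valid at every coupling are scarce. Even for one electron in the linear $E\otimes e$ model, the ground doublet was established only recently, by Iwahara, who also ordered the excited levels \cite{iw26}. Freericks and Lieb showed that a wide class of electron-phonon models have a singlet ground state at even filling \cite{fl}. Their theorem does not cover odd fillings, where the Berry phase is nontrivial.

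The fullerene anions are a standard many-electron example. Auerbach \cite{au} quantized their JT distortions at large $S$, and found pseudo-angular momentum $L=1$ for odd $n$ and $L=0$ for even $n$. He obtained a common pair binding energy, $-2S+1-\frac13S^{-1}$, for $n=1,3,5$, and noted that the molecule itself has only $S\simeq0.2$--$0.4$. Later work added weak coupling theory and numerical diagonalization \cite{amt,ob,lic}, and extended the strong coupling rule to high spin states \cite{iw18}. These studies support the same ground states at intermediate coupling, but I know of no published proof.

In this paper the rule is proved at all couplings, in every spin sector and for any number of degenerate orbitals. The main tool is a sharp lower bound on the pseudo-rotational energy in terms of operators which exchange two principal axes. It leads to a scalar Hamiltonian of the kind introduced by Dunkl \cite{du} and used for the Calogero model \cite{cal}. Oda showed that radial parts on symmetric spaces become operators of Dunkl type for special, ``single-petaled'', representations \cite{oda}, and the case of equality below is an instance of his mechanism. The new steps are the bound on all other states, its combination with the electronic occupations, and the proof of uniqueness. The scalar problem is then used to calculate the pair binding energies.

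The model has $N\ge2$ degenerate orbitals and one vibrational multiplet. Its coordinate $q$ is a real symmetric traceless $N\times N$ matrix, with $|q|^2={\rm tr}\,q^2$. Electron-electron interactions are left out. In units of $\hbar\omega$,
\begin{equation}
H=-\tfrac12\nabla_q^2+V(q)-\sum_{ij\sigma}G_{ij}(q)\,c^\dagger_{i\sigma}c_{j\sigma}.
\label{H}
\end{equation}
The potential $V\ge0$ and the real symmetric matrix $G$ are smooth, with $V(RqR^T)=V(q)$ and $G(RqR^T)=RG(q)R^T$ for $R\in O(N)$. I assume that $V\to\infty$ and $\|G\|/V\to0$ at infinity, and that for some $q$ the matrix $G(q)$ is not a multiple of the identity. The {\em linear model} is $V=\frac12|q|^2$, $G=\gamma q$, with $\gamma>0$. For $N=3$ it is the model of Ref.~\cite{au}, with $\gamma^2=\frac32g^2=3S$. For $N=2$ it is $E\otimes e$.

$H$ commutes with the spin and with the rotations $\Psi(q)\to\Gamma(R)\Psi(R^TqR)$, where $\Gamma(R)$ rotates the orbitals in Fock space. The {\em sector} $(n,b)$ consists of the $n$-electron states whose total spin and spin projection both equal $b/2$. Associate with it the occupation numbers
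\begin{equation}
\nu=(2,\dots,2,\,1,\dots,1,\,0,\dots,0),\qquad \sum_i\nu_i=n,
\end{equation}
with exactly $b$ ones. Let $\Lambda^b$ be the irreducible representation of $O(N)$ on antisymmetric tensors of rank $b$. For $N=3$ the inversion acts as $(-1)^n$ on the whole sector, so $\Lambda^b$ simply means $L=0$ for $b=0,3$ and $L=1$ for $b=1,2$.

Let $x={\rm diag}(x_1,\dots,x_N)$ be traceless, and put $x_{ij}=x_i-x_j$ and $w=\prod_{i<j}|x_{ij}|$. The eigenvalues are not ordered, so $x$ ranges over $N!$ chambers separated by the walls $x_{ij}=0$. By covariance $G(x)$ is diagonal, and its entries $G_i(x)$ are permuted along with the $x_i$. No difference $G_i-G_j$ with $i\neq j$ vanishes identically. Each occupation vector $\mu\in\{0,1,2\}^N$ has an adiabatic surface $V_\mu=V-\sum_i\mu_iG_i$. Define, on scalar functions in $L^2(w\,dx)$,
\begin{equation}
h_\mu=-\frac1{2w}\nabla\!\cdot w\nabla+\sum_{i<j}\frac{1-s_{ij}}{2x_{ij}^2}+V_\mu(x),
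\label{h}
\end{equation}
where $s_{ij}$ exchanges $x_i$ and $x_j$. More precisely, $h_\mu$ is the operator of the quadratic form
\begin{equation}
{\cal E}_\mu[f]=\int w\,dx\Big(\tfrac12|\nabla f|^2+\sum_{i<j}\frac{|f-s_{ij}f|^2}{4x_{ij}^2}+V_\mu|f|^2\Big).
\label{form}
\end{equation}
Its domain contains all $f$ for which each term is finite, the gradient being taken inside the chambers. Let $\epsilon_\mu$ be the lowest eigenvalue. The main result has three parts.
\begin{itemize}
\item[(I)] {\em The lowest level of the sector $(n,b)$ has energy $\epsilon_\nu$, and consists of exactly one multiplet $\Lambda^b$.}
\item[(II)] {\em The energies of all the $\Lambda^b$ multiplets in this sector are, with multiplicities, the eigenvalues of $h_\nu$ on the functions invariant under the permutations that fix $\nu$.}
\item[(III)] {\em At fixed $n$, the lowest energy increases strictly with the spin.}
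\end{itemize}

The proof starts with the scalar problem. The matrices with a repeated eigenvalue form a closed set of codimension two, which is missed by almost every line in a given direction. A square integrable function of $q$ whose gradient is square integrable off this set therefore belongs to the Sobolev space $H^1$. The restriction of $f$ to any chamber defines an $O(N)$ invariant function of $q$, with the same norm and gradient integral up to a constant factor. Since $V$ is confining, the domain of (\ref{form}) is compactly embedded in $L^2$. The form is closed by Fatou's lemma, so $h_\mu$ has discrete spectrum. Its eigenfunctions are smooth off the walls, by elliptic regularity.

If $f$ is a real minimizer of (\ref{form}), so is $F=|f|$, and
\begin{equation}
\Big(-\frac1{2w}\nabla\!\cdot w\nabla+V_\mu-\epsilon_\mu+\sum_{i<j}\frac1{2x_{ij}^2}\Big)F=\sum_{i<j}\frac{s_{ij}F}{2x_{ij}^2}\ge0 .
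\end{equation}
By the strong maximum principle, in each chamber $F$ is either positive or identically zero. In the second case the right hand side vanishes there, so $F$ vanishes in all the reflected chambers, and hence everywhere. Thus a real minimizer has no zeros off the walls. Two independent minimizers would have a combination with a zero, so there is a unique positive normalized ground state $f_\mu$. For any permutation $\tau$, uniqueness gives
\begin{equation}
\epsilon_{\tau\mu}=\epsilon_\mu,\qquad f_{\tau\mu}(\tau x)=f_\mu(x).
\label{cov}
\end{equation}
If $\mu_i\neq\mu_j$, then {\em $f_\mu$ and $f_{s_{ij}\mu}$ are linearly independent}. Otherwise the difference of their eigenvalue equations would give $(G_i-G_j)f_\mu=0$.

Now let $\mu_i=\mu_j=1$, and let $\mu^\pm$ be obtained by replacing these two entries by $(2,0)$ and by $(0,2)$. Since ${\cal E}_\mu$ is affine in $\mu$,
\begin{equation}
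\epsilon_\mu=\tfrac12{\cal E}_{\mu^+}[f_\mu]+\tfrac12{\cal E}_{\mu^-}[f_\mu]>\epsilon_{\mu^+}.
\label{mono}
\end{equation}
The inequality is strict because $f_\mu$ cannot minimize both forms. So, at fixed $n$, $\epsilon_\mu$ increases strictly with the number of singly occupied orbitals. A state of spin $b/2$ has at least $b$ of them. Every $\mu$ which occurs in the sector $(n,b)$ therefore has $\epsilon_\mu\ge\epsilon_\nu$, with equality only for the permutations of $\nu$.

To compare $H$ with the operators $h_\mu$, write $q=RxR^T$ and pass to the principal axes frame,
\begin{equation}
\Phi(R,x)=\Gamma(R)^{-1}\Psi(RxR^T).
\end{equation}
The volume element is $w\,dx\,dR$, where $dR$ is a suitably normalized Haar measure. For each $x$, regard $\Phi$ as a vector in the Hilbert space of Fock space valued functions of $R$, with norm $\|\cdot\|_R$. Single valuedness of $\Psi$ is equivalent to
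\begin{equation}
\Phi(R,\tau x)=\Gamma(p)\,\Phi(Rp,x)
\label{single}
\end{equation}
for every signed permutation matrix $p$, where $\tau$ is the underlying permutation. This condition contains the Berry phases of all the adiabatic surfaces.

Let $r_{ij}(\theta)$ be the rotation in the $ij$ plane. Define the self-adjoint operator $K_{ij}$ by
\begin{equation}
(e^{i\theta K_{ij}}\Phi)(R,x)=\Gamma(r_{ij}(\theta))\,\Phi(Rr_{ij}(\theta),x).
\label{K}
\end{equation}
The right hand side equals $\Gamma(R)^{-1}\Psi$, evaluated on the curve $Rr_{ij}xr_{ij}^TR^T$. This curve has speed $\sqrt2|x_{ij}|$. The velocities for different pairs are orthogonal to each other and to the variations of $x$. Hence
\begin{equation}
\langle\Psi|H|\Psi\rangle=\int w\,dx\Big(\tfrac12\|\nabla\Phi\|_R^2+\sum_{i<j}\frac{\|K_{ij}\Phi\|_R^2}{4x_{ij}^2}+\sum_\mu V_\mu\|P_\mu\Phi\|_R^2\Big),
\label{polar}
\end{equation}
where $P_\mu$ projects on the occupations $\mu$. The middle term is the rotator energy of Ref.~\cite{au}, here with the nonadiabatic terms retained.

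The matrix $r_{ij}(\pi)$ is diagonal, and $r_{ij}(\pi/2)$ is a signed transposition. Equation (\ref{single}) therefore gives
\begin{equation}
e^{i\pi K_{ij}}\Phi=\Phi,\qquad e^{i\pi K_{ij}/2}\Phi=s_{ij}\Phi ,
\end{equation}
where $s_{ij}$ acts on $x$ alone. So only even eigenvalues of $K_{ij}$ occur, and $\|\Phi-s_{ij}\Phi\|_R^2$ is the expectation value of $4\sin^2(\pi K_{ij}/4)$. Unlike $K_{ij}$, the exchange $s_{ij}$ commutes with every $P_\mu$. Adding and subtracting the exchange term in (\ref{polar}) yields the exact identity
\begin{equation}
\langle\Psi|H|\Psi\rangle=\sum_\mu{\cal E}_\mu[P_\mu\Phi]
+\sum_{i<j}\int \frac{w\,dx}{4x_{ij}^2}\,
\Big\langle\Phi\Big|K_{ij}^2-4\sin^2\frac{\pi K_{ij}}4\Big|\Phi\Big\rangle_R ,
\label{key}
\end{equation}
in which ${\cal E}_\mu$ of a vector is the sum over its components. For even $k$, the number $k^2-4\sin^2(\pi k/4)$ vanishes at $k=0,\pm2$ and is positive otherwise. Every normalized state of the sector thus obeys
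\begin{equation}
\langle\Psi|H|\Psi\rangle\ \ge\ \sum_\mu\epsilon_\mu\int w\,dx\,\|P_\mu\Phi\|_R^2\ \ge\ \epsilon_\nu .
\label{lower}
\end{equation}

The next step is to show that the last term of (\ref{key}) vanishes on the $\Lambda^b$ multiplets. For a permutation $\mu$ of $\nu$, let $B(\mu)$ be the set of singly occupied orbitals. The sector contains just one electronic state with these occupations, $v_\mu$ below. It is accompanied by a tensor ${\bf e}_{B(\mu)}$:
\begin{equation}
v_\mu=\prod_{i\in B(\mu)}c^\dagger_{i\uparrow}\prod_{\mu_j=2}c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}|0\rangle,
\qquad {\bf e}_{B}=\bigwedge_{i\in B}{\bf e}_i\in\Lambda^b .
\end{equation}
Here ${\bf e}_i$ are the coordinate vectors, and the products over $B$ are in increasing order. A signed permutation sends $v_\mu$ to $\pm v_{\tau\mu}$ and ${\bf e}_{B(\mu)}$ to $\pm{\bf e}_{B(\tau\mu)}$, with the same sign. Take $\xi\in\Lambda^b$ and a function $f$ invariant under the permutations that fix $\nu$. Then
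\begin{equation}
\Phi(R,x)=\sum_{\mu}f^{(\mu)}(x)\,(\xi\cdot R\,{\bf e}_{B(\mu)})\,v_\mu,
\qquad f^{(\tau\nu)}(\tau x)=f(x),
\label{ansatz}
\end{equation}
with $\mu$ running over the permutations of $\nu$, satisfies (\ref{single}). A rotation of $\Psi$ by $R_0$ replaces $R$ by $R_0^{-1}R$, that is, $\xi$ by $R_0\xi$. These states therefore form a $\Lambda^b$ multiplet.

Conversely, the transformation law of any $\Lambda^b$ multiplet gives $\Phi=\sum_B(\xi\cdot R\,{\bf e}_B)\,\phi_B(x)$, with $B$ running over sets of $b$ orbitals. For diagonal $p$, Eq.~(\ref{single}) says that the electronic state $\phi_B$ has odd occupation exactly on $B$. It is then a combination of the $v_\mu$ with $B(\mu)=B$, and the remaining $p$ force the form (\ref{ansatz}).

Apply (\ref{K}) to one term of (\ref{ansatz}), and count degrees as trigonometric polynomials in $\theta$. The vector $\Gamma(r_{ij}(\theta))v_\mu$ has degree exactly $|\mu_i-\mu_j|$. The factor $\xi\cdot Rr_{ij}(\theta){\bf e}_{B(\mu)}$ has degree at most one if $|\mu_i-\mu_j|=1$, and is constant otherwise. The product never has degree above two, so the last term of (\ref{key}) vanishes. Also, $\int dR\,|\xi\cdot R\,{\bf e}_B|^2$ does not depend on $B$. Hence
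\begin{equation}
\langle\Psi|H|\Psi\rangle=C\,{\cal E}_\nu[f],\qquad \langle\Psi|\Psi\rangle=C\,\|f\|^2 ,
\end{equation}
with one constant $C$. By the remark on codimension two, $\Psi$ is in the form domain of $H$ exactly when $f$ is in that of $h_\nu$. This proves (II). The choice $f=f_\nu$, allowed by (\ref{cov}), attains the bound (\ref{lower}). Together with (\ref{mono}) this proves (III), and the value of the energy in (I).

It remains to exclude any other state of energy $\epsilon_\nu$. Such a state is smooth, and equality in (\ref{lower}) requires
\begin{equation}
\Phi=\sum_\mu f_\mu(x)\,\chi_\mu(R)\,v_\mu,\qquad |K_{ij}|\le2\ \hbox{ on }\Phi ,
\label{equal}
\end{equation}
where again $\mu$ runs over the permutations of $\nu$. By (\ref{cov}) and (\ref{single}), the function $\chi=\chi_\nu$ determines all the other $\chi_\mu$. When $\tau\nu=\nu$, the same equations give
\begin{equation}
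\chi(Rp)=\pm\chi(R)\quad\hbox{according as}\quad\Gamma(p)v_\nu=\pm v_\nu .
\label{sign}
\end{equation}
Fix a pair $ij$. The operator $K_{ij}$ conserves the occupations of the other orbitals, so the terms $\nu$ and $s_{ij}\nu$ of (\ref{equal}) can be projected out from the rest. If these two terms are distinct, their functions of $x$ are linearly independent. In either case $|K_{ij}|\le2$ holds on $\chi v_\nu$ alone.

Thus $\chi(Rr_{ij}(\theta))\,\Gamma(r_{ij}(\theta))v_\nu$ has degree at most two. Its scalar product with the unit vector $\Gamma(r_{ij}(\theta))v_\nu$ shows that $\chi(Rr_{ij}(\theta))$ is a trigonometric polynomial. Extreme frequencies add in a product, so its degree is at most $2-|\nu_i-\nu_j|$. There are three cases. If $|\nu_i-\nu_j|=2$, it is constant. If $\nu_i=\nu_j$, it has period $\pi/2$ by (\ref{sign}), and is again constant. If $|\nu_i-\nu_j|=1$, it changes sign under $\theta\to\theta+\pi$, so that
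\begin{equation}
\chi(Rr_{ij}(\theta))=\chi(R)\cos\theta+\chi(Rr_{ij}(\pi/2))\sin\theta .
\label{rot}
\end{equation}

Suppose that for some $R$ we have $\chi(Rp)=0$ for all signed permutations $p$. Since $p^{-1}r_{ij}(\theta)p$ is again a coordinate plane rotation, the three cases show that $Rr_{ij}(\theta)$ has the same property. Plane rotations and signed permutations generate $O(N)$. So $\chi$ is determined by its values on the signed permutations. The constant cases and (\ref{sign}) show that these values depend, up to known signs, only on the image $\tau B(\nu)$. There are $\binom Nb=\dim\Lambda^b$ such images. The lowest level has at most this dimension, and it already contains one $\Lambda^b$. This completes the proof of (I).

For buckminsterfullerene, $N=3$, the conclusion is that {\em at every nonzero coupling the ground state is one $^2P$ multiplet for odd $n$, and one $^1S$ state for even $n$}. Unimodal and bimodal distortions need no separate treatment. The result survives cubic and higher invariant terms in $V$, even when they change the shape of the classical distortion.

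From here on I consider the linear model. Then $V_\nu=\frac12|x|^2-\lambda\cdot x$, with $\lambda_i=\gamma(\nu_i-n/N)$, so that filling, spin and coupling enter only through the field $\lambda$. The spectrum is even in $\lambda$. For $N=3$ the ground state energies $E_n$ are values of a single function on the plane, and $E_{6-n}=E_n$. The field for $\nu=(2,0,0)$ is twice that for $(1,0,0)$. By (II), the whole $L=0$ singlet spectrum of two electrons at coupling $g$ equals the $L=1$ spectrum of one electron at coupling $2g$. In particular,
\begin{equation}
E_2(S)=E_1(4S).
\label{double}
\end{equation}

Equation (\ref{key}) also explains a degeneracy of the $^1P$ and $^3D$ levels at $n=2$, which was seen numerically in Ref.~\cite{amt} and thought to be accidental. Let $\sigma_{ij}$ and $\alpha_{ij}$ be the symmetric and antisymmetric products of ${\bf e}_i$ and ${\bf e}_j$. Singlets are symmetric orbital tensors and triplets are antisymmetric ones. By (\ref{single}), a $^1P$ state has the form $\sum_{i<j}f_{ij}(x)(\xi\cdot R\alpha_{ij})\sigma_{ij}$. A $^3D$ state has the same form with $\alpha$ and $\sigma$ interchanged. In both cases $f_{12}$ determines the other $f_{ij}$ and is odd under $s_{12}$, and the degree in $\theta$ is at most two. Both spectra are therefore that of $h_{(1,1,0)}$ on the functions odd under $s_{12}$.

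The reduction makes it possible to control the strong coupling expansion for any $N$. Put $y=x-\lambda$ and $d_{ij}=\lambda_i-\lambda_j$. Call a pair {\em inner} if $d_{ij}=0$ and {\em outer} otherwise, and factor $w=w_{in}w_{out}$ accordingly. All functions below are invariant under the inner exchanges. In the ball $\Omega=\{|y|<\gamma/4\}$ each outer $x_{ij}$ has the sign of $d_{ij}$, so $s_{ij}\Omega$ is disjoint from $\Omega$. Use the identity $\nabla^2w^{1/2}=-\frac12w^{1/2}\sum_{i<j} x_{ij}^{-2}$ and its analogue for $w_{in}$. For $f$ supported in $\Omega$ they give, inside $\Omega$,
\begin{equation}
w_{out}^{1/2}\,h_\nu f=(h^{osc}+W)\,w_{out}^{1/2}f,\qquad W=\sum_{out}\frac1{4x_{ij}^2},
\label{loc}
\end{equation}
where $h^{osc}=-(2w_{in})^{-1}\nabla\cdot w_{in}\nabla+\frac12|y|^2-\frac12|\lambda|^2$. This is the isotropic oscillator on invariant functions of block diagonal traceless symmetric matrices, with one block for each value of $\nu_i$. Its dimension $M$ is $N-1$ plus the number of inner pairs. Its ground state is $e^{-|y|^2/2}$, with energy $\epsilon^0=\frac12(M-|\lambda|^2)$, and its gap is at least one.

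A lower bound on the second eigenvalue follows by localization \cite{simon}. Choose smooth functions $\eta_1,\eta_2$ of $|y|/\gamma$ with $\eta_1^2+\eta_2^2=1$, where $\eta_1$ is supported in $\Omega$ and equals one for $|y|\le\gamma/8$. Then
\begin{equation}
{\cal E}_\nu[f]={\cal E}_\nu[\eta_1f]+{\cal E}_\nu[\eta_2f]+O(\gamma^{-2})\|f\|^2 .
\end{equation}
For the exchange terms the error density is $\sum_a(\eta_a-s_{ij}\eta_a)^2\,{\rm Re}(\bar f\,s_{ij}f)/4x_{ij}^2$, and it has the stated size because $\eta_a-s_{ij}\eta_a=O(|x_{ij}|/\gamma)$. On the support of $\eta_2$ the potential exceeds $\epsilon^0+1$ for large $\gamma$. By (\ref{loc}), ${\cal E}_\nu[\eta_1f]\ge(\epsilon^0+1)\|\eta_1f\|^2$ after one linear condition is imposed on $f$. By the min-max principle, the second eigenvalue is at least $\epsilon^0+1-O(\gamma^{-2})$.

Let $u_0$ be the normalized multiple of $\eta_1w_{out}^{-1/2}e^{-|y|^2/2}$. Smooth functions of compact support lie in the domain of $h_\nu$, since the walls have zero capacity for the weight $w$. Up to an exponentially small error,
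\begin{equation}
(h_\nu-\epsilon^0)u_0=Wu_0-\sum_{out}\frac{s_{ij}u_0}{2x_{ij}^2}.
\end{equation}
The last term is the coupling to the higher adiabatic surfaces. To cancel it, take $u=u_0+\sum_{out}s_{ij}u_0/2d_{ij}^4$. The relation $h_\nu s_{ij}=s_{ij}(h_\nu+d_{ij}x_{ij})$ gives, in norm,
\begin{equation}
(h_\nu-\epsilon^0)u=Wu_0+\sum_{out}s_{ij}\Big[\Big(\frac{x_{ij}}{2d_{ij}^3}-\frac1{2x_{ij}^2}\Big)u_0\Big]+O(\gamma^{-6}).
\end{equation}
The sum is supported outside $\Omega$ and has norm $O(\gamma^{-3})$. Moreover $W-W(\lambda)=O(|y|\gamma^{-3})$ in $\Omega$. So $u$ has mean energy $\epsilon^0+\langle u_0|W|u_0\rangle+O(\gamma^{-6})$ and energy variance $O(\gamma^{-6})$. Temple's inequality \cite{rs} states that the mean exceeds the lowest eigenvalue by at most the variance divided by the distance from the mean to the second eigenvalue. The mean therefore equals $\epsilon_\nu$ up to $O(\gamma^{-6})$.

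Let $m_i$ be the size of the block containing $i$. For an outer pair, $y_i-y_j$ is unaffected if the overall trace is restored as a Gaussian coordinate. The blocks are then independent, with $\langle y_i^2\rangle=(m_i+1)/4$, and the odd moments of $y_i-y_j$ vanish. Expanding $W$ gives
\begin{equation}
\epsilon_\nu=-\frac{|\lambda|^2}2+\frac M2+\sum_{out}\Big(\frac1{4d_{ij}^2}+\frac{3(m_i+m_j+2)}{16\,d_{ij}^4}\Big)+O(\gamma^{-6}).
\label{strong}
\end{equation}

Table I lists the resulting energies for C$_{60}^{n-}$, and the pair binding energies $U_n=E_{n+1}+E_{n-1}-2E_n$. The terms of order $S$ and $1$ are those of Ref.~\cite{au}. At order $S^{-1}$ the rigid rotator result is incomplete for $n=2,3,4$, and the coefficient in the odd pair energies is $-\frac7{24}$ rather than $-\frac13$. Strong coupling energies at this order were treated further in Ref.~\cite{ob}, and I claim no priority there. The terms of order $S^{-2}$ are the first to distinguish $U_1$ from $U_3$.

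The opposite limit follows from the oscillator algebra of the Calogero model \cite{du,cal}. For $N=3$ it represents $h_\nu$ on polynomials in $x$ as
\begin{equation}
\frac52+\deg-\frac{\ell+T}{\sqrt2},\qquad \ell=\lambda\cdot x,\qquad
T=\lambda\cdot\nabla+\sum_{i<j}\frac{d_{ij}}{2x_{ij}}(1-s_{ij}).
\end{equation}
Here $\deg$ is the degree, polynomials of different degrees are orthogonal, $\|1\|=1$, and $T$ is the adjoint of multiplication by $\ell$. Put $\rho=|\lambda|^2$. For three orbitals, $\sum d_{ij}x_{ij}=3\ell$ and $\sum d_{ij}^3x_{ij}=\frac92\rho\ell$, with sums over $i<j$. Direct calculation then gives
\begin{gather}
T\ell=\tfrac52\rho,\qquad T\ell^2=\tfrac{11}4\rho\ell,\qquad
T\ell^3=\tfrac34\rho\ell^2+\tfrac12\sum d_{ij}^4x_{ij}^2,\nonumber\\
T^2x_{ij}^2=\tfrac54(7d_{ij}^2-3\rho),\qquad
\|\ell^3\|^2=\tfrac{35}8\sum d_{ij}^6-\tfrac{105}{32}\rho^3 .
\end{gather}
The unperturbed level is simple and isolated, so its perturbation series converges for small $\lambda$. Through sixth order only the chain $1,\ell,\ell^2,\ell^3$ contributes. The shift $\delta=\epsilon_\nu-\frac52$ obeys, to that order,
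\begin{equation}
\delta=-\frac{\beta_1}{1-\delta-\beta_2/(2-\delta-\beta_3/3)},\qquad
\beta_j=\frac{\|\ell^j\|^2}{2\|\ell^{j-1}\|^2}.
\end{equation}
With $\beta_1=\frac54\rho$ and $\beta_2=\frac{11}8\rho$, iteration yields
\begin{equation}
\epsilon_\nu=\frac52-\frac54\rho+\frac{45}{64}\rho^2-\frac{45}{64}\rho^3-\frac{35}{768}\sum_{i<j}d_{ij}^6+O(\rho^4).
\label{weak}
\end{equation}
For $n=1,2,3$ one has $\rho=2S,\,8S,\,6S$ and $\sum d_{ij}^6=27S^3\times(2,\,128,\,66)$. The leading term reproduces the value $U_1\simeq U_3\simeq-5S$ of Ref.~\cite{amt}. In the combination $U_3-U_1=E_2+2E_1-2E_3-E_0$, all the displayed terms of (\ref{weak}) cancel except the one in $\rho^3$. Combining this with Table I,
\begin{equation}
U_3-U_1=\begin{cases}-\frac{135}2S^3+O(S^4), & S\to0,\\[4pt]
\frac{11}{128}S^{-2}+O(S^{-3}), & S\to\infty .\end{cases}
\label{diff}
\end{equation}
Each $\epsilon_\nu$ is a simple eigenvalue of an analytic family, and so is real analytic for $S>0$. Hence $U_1=U_3$ holds at one positive coupling at least, and at only finitely many. Pair binding is stronger at half filling for weak coupling, and stronger at $n=1,5$ for strong coupling.

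To conclude, the ground state symmetries predicted by the Berry phases of C$_{60}^{n-}$ are exact at all couplings, and they are the case $N=3$ of a general rule: the lowest level of spin $b/2$ is one antisymmetric tensor of rank $b$. The two expansions need not be accurate at $S\simeq0.3$, but statements (I)--(III) and Eq.~(\ref{double}) hold there without correction. The proof uses the full rotational symmetry and a single vibrational multiplet. It does not cover icosahedral warping, Hund's exchange, or several $H_g$ modes of different frequencies, all of which would be needed for quantitative predictions.

\bigskip
\centerline{\bf Table I}
\medskip
\noindent Ground states for $N=3$, and energies in units of $\hbar\omega$. The ground state symmetries hold for all $S>0$. The expansions have errors $O(S^{-3})$. Where two fillings are listed, $\nu$ refers to the first.
\begin{center}
\small
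\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $\nu$ & state & $E_n$ & $U_n$\\ \hline
$0,6$ & $(0,0,0)$ & $^1S$ & $\frac52$ & \\
$1,5$ & $(1,0,0)$ & $^2P$ & $-S+\frac32+\frac1{6S}+\frac5{24S^2}$ & $-2S+1-\frac7{24S}-\frac{155}{384S^2}$\\
$2,4$ & $(2,0,0)$ & $^1S$ & $-4S+\frac32+\frac1{24S}+\frac5{384S^2}$ & $4S-\frac12+\frac{13}{48S}+\frac{17}{48S^2}$\\
$3$ & $(2,1,0)$ & $^2P$ & $-3S+1+\frac3{16S}+\frac{11}{64S^2}$ & $-2S+1-\frac7{24S}-\frac{61}{192S^2}$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{lh} H. C. Longuet-Higgins, U. \"Opik, M. H. L. Pryce and R. A. Sack, Proc. R. Soc. Lond. A {\bf 244}, 1 (1958).
\bibitem{ham} F. S. Ham, Phys. Rev. Lett. {\bf 58}, 725 (1987).
\bibitem{ry} R. F. Ribeiro and J. Yuen-Zhou, J. Phys. Chem. Lett. {\bf 9}, 242 (2018). For JT models with $SO(N)$ symmetry see also their arXiv:1705.08104.
\bibitem{moate} C. P. Moate, M. C. M. O'Brien, J. L. Dunn, C. A. Bates, Y. M. Liu and V. Z. Polinger, Phys. Rev. Lett. {\bf 77}, 4362 (1996); P. De Los Rios, N. Manini and E. Tosatti, Phys. Rev. B {\bf 54}, 7157 (1996).
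\bibitem{iw26} N. Iwahara, {\em Level ordering in the linear $E\otimes e$ dynamic Jahn-Teller model}, arXiv:2610.38190 (2026).
\bibitem{fl} J. K. Freericks and E. H. Lieb, Phys. Rev. B {\bf 51}, 2812 (1995).
\bibitem{au} A. Auerbach, Phys. Rev. Lett. {\bf 72}, 2931 (1994).
\bibitem{amt} A. Auerbach, N. Manini and E. Tosatti, Phys. Rev. B {\bf 49}, 12998 (1994). The $^1P$--$^3D$ degeneracy is noted in Sec.~5.2 of arXiv:cond-mat/9312074.
\bibitem{ob} M. C. M. O'Brien, Phys. Rev. B {\bf 53}, 3775 (1996); C. C. Chancey and M. C. M. O'Brien, {\em The Jahn-Teller Effect in C$_{60}$ and Other Icosahedral Complexes} (Princeton University Press, 1997).
\bibitem{lic} D. Liu, N. Iwahara and L. F. Chibotaru, {\em Dynamical Jahn-Teller effect of fullerene anions}, arXiv:1711.00340.
\bibitem{iw18} N. Iwahara, {\em Berry phase of adiabatic electronic configurations in fullerene anions}, arXiv:1712.04513.
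\bibitem{du} C. F. Dunkl, Trans. Amer. Math. Soc. {\bf 311}, 167 (1989); M. R\"osler, Commun. Math. Phys. {\bf 192}, 519 (1998). Equation (\ref{h}) has root system $A_{N-1}$ and multiplicity $1/2$.
\bibitem{cal} A. P. Polychronakos, Phys. Rev. Lett. {\bf 69}, 703 (1992); L. Brink, T. H. Hansson and M. A. Vasiliev, Phys. Lett. B {\bf 286}, 109 (1992).
\bibitem{oda} H. Oda, arXiv:math/0502230 and arXiv:1402.3231.
\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{rs} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Theorem XIII.5.
\end{thebibliography}
\end{document}
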